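\documentclass[reqno]{amsart}
\usepackage{amsthm,amsmath,amssymb,mathrsfs}

\newcommand{\nz}{\mathbb{Z}}
\newcommand{\nq}{\mathbb{Q}}
\newcommand{\nc}{\mathbb{C}}
\newcommand{\cs}{\mathscr{S}}
\newcommand{\crr}{\mathscr{R}}
\newcommand{\co}{\mathscr{O}}
\newcommand{\OO}{\mathfrak{o}}
\newcommand{\okf}{\mathsf{K}_{\mathrm{orb}}}
\newcommand{\ok}{K_{\mathrm{orb}}}
\newcommand{\oa}{A_{\mathrm{orb}}}
\newcommand{\kn}{K^{\natural}}
\newcommand{\an}{A^{\natural}}
\newcommand{\CCh}{\mathscr{C}\mathbf{h}}
\newcommand{\ch}{\mathbf{ch}}
\newcommand{\td}{\mathbf{td}}
\newcommand{\ctop}{c_{\mathrm{top}}}
\newcommand{\bm}{\mathbf{m}}
\newcommand{\str}{\mathrm{str}}
\newcommand{\fl}[1]{\lfloor #1\rfloor}
\DeclareMathOperator{\ind}{Ind}
\DeclareMathOperator{\Det}{Det}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Hom}{Hom}

\newtheorem{result}{Main Result}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}[thm]{Lemma}
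\newtheorem{prop}[thm]{Proposition}
\newtheorem{crl}[thm]{Corollary}
\newtheorem{conj}[thm]{Conjecture}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title[The $\lambda$-ring of a symplectic orbifold]
{Stringy Adams operations and the $\lambda$-ring of a symplectic orbifold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let a finite group $G$ act on a holomorphic symplectic variety $X$, preserving
the symplectic form. For every $k$ prime to $2|G|$ we construct an integral
ring endomorphism $\Psi^k$ of the full orbifold K-theory of $[X/G]$, and we
prove that $\Psi^p$ lifts the Frobenius map modulo $p$. These operations
permute the twisted sectors, and they determine an action of a cyclotomic
Galois group on the Chen-Ruan ring. Twisting by this action gives a canonical
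form of small orbifold K-theory over $\nz[1/2|G|]$. We prove that this form is
a $\lambda$-ring, and that its cohomological counterpart modulo $p$ is an
unstable algebra over the Steenrod reduced powers. No resolution of $X/G$ is
assumed to exist. For Gorenstein orbifolds that are not symplectic, such Adams
operations need not exist.

The canonical form leads to an integral version of the K-theoretic
Hyper-K\"ahler Resolution Conjecture. We prove it for the Hilbert scheme of
$n$ points on a K3 surface, as an isomorphism of $\lambda$-rings over
$\nz[1/n!]$.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

This paper has three main results. The first is the construction of integral,
multiplicative Adams operations on the full orbifold K-theory of a symplectic
global quotient $[X/G]$, for an arbitrary finite group $G$.

The second is that, away from $2|G|$, the orbifold theories of $[X/G]$ have the
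power operations of an actual space. After a canonical Galois twist, orbifold
K-theory is a $\lambda$-ring and Chen-Ruan cohomology modulo $p$ is an unstable
algebra.

The third is that, for the symmetric product of a K3 surface, this
$\lambda$-ring is the K-theory of the Hilbert scheme.

\subsection{Notation and conventions}

Throughout, $X$ is a smooth quasi-projective complex variety with an action of
a finite group $G$. We call $X$ \emph{symplectic} if it is equipped with a
$G$-invariant, nondegenerate, algebraic $2$-form.

The symbol $K$ denotes either algebraic $K_0$ or topological $K^0$, with
\emph{integer} coefficients. Correspondingly, $A$ denotes the rational Chow
ring, or even rational cohomology graded by half the degree. The proofs apply
to both cases. For a vector bundle $E$ we put
\[
e(E):=\lambda_{-1}(E^*),\qquad \Det E:=(-1)^{\rk E}\det E,
\]
so that
\begin{equation}\label{eq:dual}
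e(E^*)=e(E)\Det E.
\end{equation}
We extend $\Det$ multiplicatively to virtual bundles.

We fix a positive multiple $M$ of $2|G|$ and put
\[
\Lambda:=\nz[1/M],\qquad \OO:=\Lambda[e^{2\pi i/M}],\qquad
\Gamma:=(\nz/M)^\times .
\]
For $k\in\Gamma$, let $g_k$ be the automorphism of $\OO$ that raises roots of
unity to the $k$-th power.

\subsection{Background and motivation}

Ruan \cite{Ru} conjectured that the Chen-Ruan ring \cite{CR} of an orbifold is
isomorphic to the complex cohomology ring of any hyper-K\"ahler resolution.
For Hilbert schemes of K3 surfaces this follows from the work of Lehn-Sorger
\cite{LS} and Fantechi-G\"ottsche \cite{FG}. A motivic version is studied in
\cite{FTV}, and further work of Nicol is announced in \cite{FF}. Jarvis,
Kaufmann, and Kimura \cite{JKK} constructed orbifold K-theory and stated a
K-theoretic version of the conjecture. They also asked for stringy Adams
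operations and $\lambda$-rings \cite[\S1.4]{JKK}.

Over $\nq$, the Chern character turns the K-theory of a variety into a graded
ring, and every graded $\nq$-algebra is a $\lambda$-ring. So the content of
this question is integral. It lies in the congruence
$\psi^p(x)\equiv x^p \pmod p$.

The closest earlier work is that of Edidin, Jarvis, and Kimura \cite{EJK2}.
They define Adams operations in the \emph{strongly Gorenstein} case, where the
class $\cs$ below is represented by a vector bundle. They obtain a
$\lambda$-ring after tensoring with $\nq$, provided that the group is
diagonalizable, and they show that their construction needs this hypothesis.
They also propose a $\lambda$-ring version of Ruan's conjecture over $\nc$ for
cotangent bundles, which is verified for $\mathbb{P}(1,n)$ in \cite{EJK2,KS}.
Symplectic orbifolds need not be strongly Gorenstein: for an involution, $\cs$
is half of the normal bundle.

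Our operations differ from theirs in that $\Psi^k$ carries the sector of $m$ to
the sector of $m^k$. A similar permutation of sectors occurs in Rose's
Frobenius action on $\ell$-adic Chen-Ruan cohomology \cite{Ro}. Since
$m\mapsto m^k$ is not a homomorphism, multiplicativity is not evident. We
obtain it from the Galois action on covers of $\mathbb{P}^1$ with three branch
points. Galois conjugation changes the obstruction bundle, and the main step is
to compute the change in its Euler class.

\subsection{Summary and discussion of main results}

Let $I:=\coprod_{m\in G}X^m$ be the inertia variety and $N_m$ the normal bundle
of $X^m$. For $0<\alpha<1$, let $W_{m,\alpha}\subseteq N_m$ be the subbundle on
which $m$ acts by $e^{2\pi i\alpha}$. Put
$\cs_m:=\sum_\alpha\alpha W_{m,\alpha}$. The rank $a(m)$ of $\cs_m$ is the age.
The \emph{full orbifold K-theory} is $\okf:=K_G(I)$, with the product $*$
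recalled in Section~\ref{sec:review}. For $k$ prime to $|G|$, let $[k]$ be the
automorphism $(x,m)\mapsto(x,m^k)$ of $I$.

Suppose that $X$ is symplectic. Then $W_{m,1-\alpha}\cong W_{m,\alpha}^*$, and
$W_{m,1/2}$ is a symplectic bundle. We may therefore write formally
\begin{equation}\label{eq:roots}
N_m=\sum_{j=1}^{a(m)}(L_j+L_j^{-1}),
\end{equation}
where $m$ acts on $L_j$ by $e^{2\pi i\alpha_j}$, with $0<\alpha_j<1$. Consider
a Laurent polynomial that is symmetric in the pairs $(L_j,\alpha_j)$ and is
unchanged when any $(L_j,\alpha_j)$ is replaced by $(L_j^{-1},1-\alpha_j)$. It
is a virtual character of the structure group
$\prod_{\alpha<1/2}GL\times Sp$, so it defines a class in $K_G(I)$.

\begin{df}\label{df:Psi}
Let $k=2h+1>0$ be prime to $|G|$. Put
\[
b_k(m):=\prod_j(L_j^h+L_j^{h-1}+\dots+L_j^{-h}),\qquad
\epsilon_k(m):=\prod_j(-1)^{\fl{k\alpha_j}},
\]
\[
\ell_k(m):=\epsilon_k(m)\prod_jL_j^{\,h-\fl{k\alpha_j}}.
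\]
The \emph{stringy Adams operation} is
\[
\Psi^k(x):=[k]_*\bigl(b_k\,\ell_k\,\psi^k(x)\bigr),
\]
where $\psi^k$ is the ordinary Adams operation and the products are tensor
products.
\end{df}

The required symmetry holds because $\fl{k(1-\alpha)}=2h-\fl{k\alpha}$.

\begin{result}[Theorem~\ref{thm:Adams}]
If $X$ is symplectic, the operations $\Psi^k$ are ring endomorphisms of $\okf$,
and $\Psi^j\Psi^k=\Psi^{jk}$. For every prime $p\nmid 2|G|$ we have
$\Psi^p(x)\equiv x^{*p}\pmod p$.
\end{result}

Let $\oa:=A(I)^G$ be the orbifold Chow ring or Chen-Ruan ring, graded by degree
plus age. Let $\ok$ be the image of $(K(I)\otimes\Lambda)^G$ in
$K(I)\otimes\nq$. This is a lattice in the small orbifold K-theory of
\cite{JKK}. The stringy Chern character
$\CCh(x_m):=\ch(x_m)\td^{-1}(\cs_m)$ embeds $\ok$ in $\oa$ as a subring. Define
operators on $\oa$ by
\[
\sigma_k(v):=[k]_*(\epsilon_kv),\qquad \psi^k_\str(v):=k^{\deg v}v,
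\]
for $k$ prime to $M$ and for all $k\ge1$, respectively. We transport both to
$\ok\otimes\nq$ by $\CCh$.

\begin{result}[Theorems~\ref{thm:lambda} and \ref{thm:Steenrod}]
If $X$ is symplectic, the $\sigma_k$ define an action of $\Gamma$ on $\oa$ and
on $\ok$ by ring automorphisms. The \emph{canonical form}
\[
\kn:=(\ok\otimes_\Lambda\OO)^\Gamma,
\]
where $k$ acts by $\sigma_k\otimes g_k$, is a $\lambda$-ring with Adams
operations $\psi^k_\str$. For $p\nmid M$, the canonical form of even Chen-Ruan
cohomology modulo $p$ is an unstable algebra over the Steenrod reduced powers.
\end{result}

The symplectic hypothesis cannot be weakened to the existence of a crepant
resolution (Example~\ref{ex:fail}).

For symmetric products, the Galois twist is exactly the sign change found by
Fantechi and G\"ottsche, which is interpreted as discrete torsion in
\cite{JKK}. In general it is not a discrete torsion
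(Example~\ref{ex:ADE}). We propose the following integral form of
\cite[Conjecture 1.2]{JKK}.

\begin{conj}\label{conj:int}
Suppose that $X$ is projective and symplectic, that $G$ acts faithfully, and
that $Y\to X/G$ is a projective crepant resolution. Then $K(Y)\otimes\Lambda$,
modulo torsion, is isomorphic to $\kn$ as a $\lambda$-ring.
\end{conj}

\begin{result}[Theorem~\ref{thm:Hilb}]
In topological K-theory, Conjecture~\ref{conj:int} holds for the Hilbert scheme
of $n\geq 2$ points on a projective K3 surface, with $\Lambda=\nz[1/n!]$.
\end{result}

\subsection{Directions for further research}

We do not prove Conjecture~\ref{conj:int} in general. Our results also leave
out the primes dividing $2|G|$, and orbifolds that are not global quotients.
When $X/G$ has no crepant resolution, one may ask whether $\kn$ is nevertheless
the K-theory of a space.

\section{The orbifold product and the ordinary Adams operations}
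\label{sec:review}

In this section and the next, $X$ need not be symplectic.

\subsection{The obstruction bundle}

For $\bm=(m_1,\dots,m_n)\in G^n$, let $H:=\langle m_1,\dots,m_n\rangle$ and
$X^\bm:=X^H$. Put $I^n:=\coprod_\bm X^\bm$. There are equivariant maps
$ev_i,\mu:I^n\to I$, which send $(x,\bm)$ to $(x,m_i)$ and to
$(x,m_1\cdots m_n)$. Let $N_\mu$ be the normal bundle of $\mu$.

To avoid denominators, we describe bundles on $X^\bm$ by representations of
$H$. For a representation $U$, put
\[
T[U]:=\Hom_H(U,TX|_{X^\bm}).
\]
This bundle is equivariant for the centralizer of $H$, and it is additive in
$U$. For $m\in H$, let $\chi_{m,\alpha}$ be the representation of $H$ induced
from the character $m\mapsto e^{2\pi i\alpha}$ of $\langle m\rangle$. Then
$T[\chi_{m,\alpha}]=W_{m,\alpha}|_{X^\bm}$ for $\alpha\neq0$. Put
\[
s_m:=\sum_{0<\alpha<1}\alpha\,\chi_{m,\alpha},\qquad
n_m:=s_m+s_m^*=\nc[H]-\chi_{m,0}.
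\]
The class $s_m$ depends only on the conjugacy class of $m$ in $H$. The
representation $n_m$ depends only on the conjugacy class of
$\langle m\rangle$, and $T[n_m]=N_m|_{X^\bm}$. With $m=m_1\cdots m_n$, put
\begin{equation}\label{eq:w}
\nu:=\chi_{m,0}-1,\qquad w:=\sum_{i=1}^ns_{m_i}-s_m-\nu .
\end{equation}
Then $N_\mu=T[\nu]$.

For $n=2$, the class $w$ is an actual representation: by
\cite[Lemma 8.5]{JKK}, it is dual to $H^1(E,\co_E)$ for the $H$-cover
$E\to\mathbb{P}^1$ determined by $\bm$. The \emph{obstruction bundle} is
$\crr:=T[w]$. The orbifold product on $K_G(I)$ is the case $n=2$ of the formula
\begin{equation}\label{eq:prod}
x_1*\dots*x_n=\mu_*\bigl(ev_1^*x_1\cdots ev_n^*x_n\cdot e(T[w])\bigr).
\end{equation}
It is associative and commutative \cite{JKK,EJK1}.

For $n>2$, Equation~\eqref{eq:prod} follows by induction from the excess
intersection formula, as in \cite[\S5.1]{JKK}. Indeed, put
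$m'=m_1\cdots m_{n-1}$, $H'=\langle m_1,\dots,m_{n-1}\rangle$, and
$H''=\langle m',m_n\rangle$. The excess bundle is
$T^{m'}/(T^{H'}+T^{H''})$, where $T=TX|_{X^\bm}$. It is associated to the actual
representation $\chi_{m',0}-\ind_{H'}^H1-\ind_{H''}^H1+1$. Adding the
representations induced from $w(m_1,\dots,m_{n-1})$ and $w(m',m_n)$ gives
$w(\bm)$.

The same formula defines the stringy product on $K(I)$. With $\ctop$ in place
of $e$, it defines the product on $A(I)$ and on cohomology with any
coefficients. The map $\CCh:K(I)\otimes\nq\to A(I)$ is a $G$-equivariant ring
isomorphism \cite[Theorem 6.1]{JKK}. The proof of this uses Riemann-Roch only
for closed embeddings, so $X$ need not be projective.

We will often use the following remark.

\begin{rem}\label{rem:conj}
Let $f,f':Z\to I$ be finite $G$-maps from a smooth $G$-variety. Suppose that
$f'(z)=c(z)f(z)$, where $c:Z\to G$ is locally constant and
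$c(gz)=gc(z)g^{-1}$. Then $c$ is an isomorphism between the two induced maps of
quotient stacks. So $f$ and $f'$ induce the same pullback and the same
pushforward on $K_G$. We write $f\simeq f'$.
\end{rem}

\subsection{Adams operations}

The Bott class $\theta^k$ is the multiplicative class with
$\theta^k(L)=1+L^{-1}+\dots+L^{1-k}$ for a line bundle $L$. It satisfies
$\psi^ke(E)=\theta^k(E)e(E)$.

\begin{lm}\label{lm:ARR}
If $k$ is prime to $|G|$, then
$\psi^k\mu_*z=\mu_*(\theta^k(N_\mu)\psi^kz)$ for all $z\in K_G(I^2)$.
\end{lm}

\begin{proof}
The map $\mu$ is a closed embedding $I^2\to\coprod_\bm X^{m_1m_2}$ followed by
a fold map $f$. For the embedding, the formula is the equivariant
Adams-Riemann-Roch theorem \cite{Ko}. It remains to show that
$\psi^pf_*=f_*\psi^p$ for each prime $p\nmid|G|$.

For a bundle $E$, the class $\psi^pE$ is the $1$-eigenbundle minus the
$e^{2\pi i/p}$-eigenbundle of the cyclic permutation of $E^{\otimes p}$
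\cite{At}. Write $f_*E=\bigoplus_sE_s$, where $s$ runs over the $G$-set $G^2$.
Then $(f_*E)^{\otimes p}$ is a sum over $p$-tuples of indices. The constant
tuples contribute $f_*\psi^pE$.

The stabilizer in $G\times\nz/p$ of a nonconstant tuple lies in $G$, because
$p\nmid|G|$. So the remaining summands form a $(G\times\nz/p)$-bundle induced
from $G$. Its eigenbundles are isomorphic as $G$-bundles, and it contributes
zero.
\end{proof}

\section{The $p$-th power of an orbifold class}

The next proof uses the rotation argument familiar from centers of group
algebras. A related use of it, for Coulomb branches, is in \cite{Lo}.

\begin{prop}\label{prop:Frob}
Let $p\nmid|G|$ be prime, and let $D_p$ be the bundle on $I$ that restricts to
$\bigoplus_\alpha W_{m,\alpha}^{\oplus\fl{p\alpha}}$ on $X^m$. For all
$x\in\okf$,
\[
x^{*p}\equiv[p]_*\bigl(x^{\otimes p}\,e(D_p)\bigr)\pmod p.
\]
The same formula, with $\ctop$ in place of $e$, holds in
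$H^{\mathrm{ev}}(I;\mathbb{F}_p)^G$.
\end{prop}

\begin{proof}
By Equation~\eqref{eq:prod}, $x^{*p}$ is a sum of contributions indexed by the
conjugacy classes of $p$-tuples. Let $r$ be the automorphism of $I^p$ that
rotates the tuple. It permutes the maps $ev_i$. It preserves $H$, and it
replaces $m_1\cdots m_p$ by its conjugate under $m_1^{-1}$. Hence $r$ preserves
$w$, and $\mu r\simeq\mu$. Classes in the same $r$-orbit therefore contribute
equally, and modulo $p$ only the classes fixed by $r$ remain.

If $r\bm=g\bm g^{-1}$, then $r^{|G|}\bm=\bm$. Since $r^p=1$, it follows that
$r\bm=\bm$, so $\bm=(m,\dots,m)$. On such tuples $\mu=[p]$ and $\nu=0$, and
\[
w=ps_m-s_{m^p}=\sum_\alpha\fl{p\alpha}\chi_{m,\alpha}.\qedhere
\]
\end{proof}

In general this Frobenius map has no lift extending $\psi^p$.

\begin{ex}\label{ex:fail}
Let $p$ be an odd prime and $d\ge2p-1$. Let $X$ be the total space of
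$\co(1,0)\oplus\co(0,1)$ over $\mathbb{P}^d\times\mathbb{P}^d$, and let
$G=\{\pm1\}$ act on the fibers. The quotient has transversal $A_1$
singularities, so it has a crepant resolution. Let $R$ be a discrete valuation
ring with uniformizer $p$. Then
\[
K(I)\otimes R=R[u,v,z]/(u^{d+1},v^{d+1},z^2-uv),
\]
where $u,v$ are the Euler classes of the two line bundles and $z$ is the
structure sheaf of the twisted sector.

We claim that no ring endomorphism extends $\psi^p$ on the untwisted sector.
Write $\psi^pu=pu\,Q(u)$. Then $Q=Q_0+u^{p-1}/p$, with $Q_0\in1+u\nz[u]$. If
$z\mapsto a+bz$, with $a$ and $b$ untwisted, then
\[
a^2+b^2uv=p^2uv\,Q(u)Q(v),\qquad ab=0.
\]
The terms of degree at most $2$ give $b(0,0)=\pm p$. Thus $b$ is a unit over
$R[1/p]$, and $a=0$. It follows that $b(u,0)\equiv\pm p\sqrt{Q(u)}$ modulo
$u^d$. The coefficient of $u^{2p-2}$ in $p\sqrt Q$ is congruent to $-1/(8p)$
modulo $R$. This is a contradiction.
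\end{ex}

\section{Galois conjugation and the obstruction bundle}

From now on $X$ is symplectic. In this section we fix $k=2h+1>0$ prime to
$|G|$. We identify a pair $(m_1,m_2)$ with the triple $(m_1,m_2,m_3)$
satisfying $m_1m_2m_3=1$.

\subsection{The conjugate of a triple}

Let $\widehat F$ be the profinite completion of
$\langle x_1,x_2,x_3\mid x_1x_2x_3\rangle$. This is the geometric fundamental
group of $\mathbb{P}^1-\{0,1,\infty\}$. By the branch cycle lemma
\cite{Fr,Ih}, an element of $\mathrm{Gal}(\overline\nq/\nq)$ with cyclotomic
character $\kappa$ acts by an automorphism of $\widehat F$ that sends each
$x_i$ to a conjugate of $x_i^\kappa$. Choose one with $\kappa\equiv k$ modulo
$|G|$.

Composition with this automorphism is a $G$-equivariant permutation
$\bm\mapsto\bm'$ of the set $\Hom(\widehat F,G)$ of triples. The triples $\bm$
and $\bm'$ generate the same group $H$. Moreover $m_i'=c_im_i^kc_i^{-1}$, where
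$c_i\in H$ is the image of a fixed element of $\widehat F$. We obtain a
$G$-automorphism $\beta(x,\bm):=(x,\bm')$ of $I^2$, with
\begin{equation}\label{eq:beta}
ev_i\circ\beta\simeq[k]\circ ev_i,\qquad \mu\circ\beta\simeq[k]\circ\mu .
\end{equation}

\subsection{A positivity lemma}

The bundles $\crr$ and $\beta^*\crr$ are usually different. Their Euler classes
differ by a line bundle and a sign, and the next lemma controls the sign. Its
proof is an instance of duality for Reidemeister torsion.

\begin{lm}\label{lm:pos}
Let $H=\langle m_1,m_2,m_3\rangle$ be finite, with $m_1m_2m_3=1$. Let $U$ be a
symplectic representation of $H$ with $U^H=0$, and put $U_i:=(1-m_i)U$. Let
$\Delta_i$ be the positive square root of $\det(1-m_i\mid U_i)$. If
$\sum_i\dim U_i=2\dim U$, then every Galois conjugate of
$\Delta_1\Delta_2\Delta_3$ is positive.
\end{lm}

\begin{proof}
Put $t_0=1$ and $t_i=m_1\cdots m_i$, so that $t_3=1$. Consider
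\[
0\longrightarrow U\xrightarrow{\ A\ }U_1\oplus U_2\oplus U_3
\xrightarrow{\ B\ }U\longrightarrow0,
\]
where $(Av)_i=(1-m_i)v$ and $B(u_1,u_2,u_3)=\sum t_{i-1}u_i$. We have
$BA=1-t_3=0$. The map $A$ is injective because $U^H=0$. The image of $B$
contains $U_1+m_1U_2=U_1+U_2=U$. By the hypothesis on dimensions, the sequence
is exact.

Choose a section $s$ of $B$, and let $\tau(U)$ be the determinant of
$(A,s):U\oplus U\to\bigoplus U_i$ with respect to symplectic bases. It does not
depend on $s$ or on the bases. The definition is algebraic, so
$\tau(U^\sigma)=\sigma(\tau(U))$ for every automorphism $\sigma$ of $\nc$.
Since $U^\sigma$ satisfies the same hypotheses, it suffices to prove that
$\tau(U)=\Delta_1\Delta_2\Delta_3$.

Choose an invariant Hermitian metric and an invariant quaternionic structure
compatible with the symplectic form, and take $s=B^*(BB^*)^{-1}$. Then $(A,s)$
is quaternionic linear, so $\tau>0$. The images of $A$ and $s$ are orthogonal,
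so
\begin{equation}\label{eq:tau}
\tau^2=\det(A^*A)/\det(BB^*).
\end{equation}

Let $\mathrm{pr}_i$ be the orthogonal projection onto $U_i$. Define a block
lower triangular automorphism $\Theta$ of $\bigoplus U_i$ by
\[
\Theta_{ii}=(1-m_i)^{-1},\qquad
\Theta_{ij}=\mathrm{pr}_i\,t_{i-1}^{-1}t_{j-1}\quad(j<i).
\]
The following sums telescope:
\begin{align*}
(\Theta A)_i&=\mathrm{pr}_i+\mathrm{pr}_i\,t_{i-1}^{-1}
\sum_{j<i}(t_{j-1}-t_j)=\mathrm{pr}_i\,t_{i-1}^{-1},\\
(A^*\Theta)_j&=-m_j^{-1}+\sum_{i>j}(t_{i-1}^{-1}-t_i^{-1})t_{j-1}=-t_{j-1}.
\end{align*}
Thus $\Theta A=B^*$ and $A^*\Theta=-B$. So $\Theta$ carries our sequence to the
sequence with maps $B^*$ and $-A^*$. By Equation~\eqref{eq:tau} applied to that
sequence, its determinant has absolute value $\tau^{-1}$. Hence
$|\det\Theta|\,\tau=\tau^{-1}$, that is,
$\tau^2=\Delta_1^2\Delta_2^2\Delta_3^2$.
\end{proof}

\subsection{The Euler class of the conjugate bundle}

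\begin{prop}\label{prop:Euler}
Put $P:=\crr\oplus N_\mu$. In $K_G(I^2)$ we have
\begin{equation}\label{eq:Euler}
e(\beta^*\crr)\,\ell_k(m_1)\,\ell_k(m_2)
=e(\crr)\,(\det P)^{-h}\,\ell_k(m_1m_2).
\end{equation}
In integral cohomology we have
\begin{equation}\label{eq:EulerH}
\ctop(\beta^*\crr)\,\epsilon_k(m_1)\,\epsilon_k(m_2)
=\ctop(\crr)\,\epsilon_k(m_1m_2).
\end{equation}
\end{prop}

\begin{proof}
We work on $X^\bm$, equivariantly for the centralizer of $H$. The symplectic
form gives $T[U^*]\cong T[U]^*$. If $U$ is orthogonal, then $T[U]$ is a
symplectic bundle.

Let $w'$ be the representation \eqref{eq:w} for $\bm'$. The groups
$\langle m_i'\rangle$ and $\langle m_i\rangle$ are conjugate in $H$. Hence
$\nu$ is the same for both triples, and $w'+w'^*=w+w^*$. Let $D$ be the
positive part of the virtual representation $w'-w$. Then
\[
w=C+D^*,\qquad w'=C+D
\]
for an actual representation $C$, and $D$ has no self-dual irreducible
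constituent. Equation~\eqref{eq:dual} gives
\begin{equation}\label{eq:D}
e(\beta^*\crr)=e(\crr)\,(\Det T[D])^{-1}.
\end{equation}

For $m\in H$, put
\[
\eta_m:=\sum_{0<\alpha<1/2}(h-\fl{k\alpha})\chi_{m,\alpha}.
\]
Choosing all $\alpha_j\le1/2$ in Definition~\ref{df:Psi}, we find that
$\ell_k(m)=(-1)^{ha(m)}\Det T[\eta_m]$. Put
\[
\pi:=w+\nu,\qquad \eta:=\eta_{m_1}+\eta_{m_2}-\eta_{m_1m_2},\qquad
c:=\eta+h\pi-D.
\]
The bundle $P=T[\pi]$ has rank $a(m_1)+a(m_2)-a(m_1m_2)$. By
Equation~\eqref{eq:D}, Equation~\eqref{eq:Euler} is therefore equivalent to
\begin{equation}\label{eq:c}
e(\crr)\Det T[c]=e(\crr).
\end{equation}

We first check that $c$ is self-dual. We have
\[
\eta_m-\eta_m^*=\sum_{0<\alpha<1}(h-\fl{k\alpha})\chi_{m,\alpha}
=h(s_m+s_m^*)-ks_m+s_{m^k}.
\]
Now $\pi=s_{m_1}+s_{m_2}-s_{m_1m_2}$, and
$w'+\nu=s_{m_1^k}+s_{m_2^k}-s_{(m_1m_2)^k}$. Hence
\[
\eta-\eta^*=h(\pi+\pi^*)-k\pi+(w'+\nu)=h(\pi^*-\pi)+D-D^*,
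\]
which says that $c=c^*$.

Thus $c$ is an integral combination of sums $U+U^*$, of irreducible orthogonal
representations, and of irreducible symplectic representations. For the first
two kinds, $\Det T[\,\cdot\,]=1$. Let $U$ be irreducible and symplectic.

If $U$ occurs in $w$, then $e(T[U])$ is a factor of $e(\crr)$. As $T[U]$ is
self-dual, Equation~\eqref{eq:dual} gives $e(\crr)\Det T[U]=e(\crr)$.

Suppose that $U$ does not occur in $w$. Since $(\Det T[U])^2=1$, it suffices to
show that the multiplicity of $U$ in $c$ is even. Its multiplicity in $D$ is
zero, and its multiplicity in $\pi$ is $\dim U^{m_3}$, which is even. It
remains to treat $\eta$.

In the notation of Lemma~\ref{lm:pos}, the multiplicity of $U$ in $w$ is
$\frac12\sum\dim U_i-\dim U$. This is zero, so the lemma applies. We have
$\Delta_i=\prod2\sin\pi\alpha$, with one factor for each pair of eigenvalues
$e^{\pm2\pi i\alpha}$ of $m_i$ on $U_i$, where $0<\alpha\le1/2$. Let $\sigma$
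be an automorphism of $\nc$ that raises $4|G|$-th roots of unity to the $k$-th
power. Then
\[
\sigma(2\sin\pi\alpha)=(-1)^h\,2\sin\pi k\alpha,
\]
which has sign $(-1)^{h-\fl{k\alpha}}$. For $\alpha=1/2$ this sign is $+1$.
Also, $m_3$ and $m_1m_2$ have the same eigenvalues on $U$. So the sign of
$\sigma(\Delta_1\Delta_2\Delta_3)$ is $-1$ raised to the multiplicity of $U$ in
$\eta$. By Lemma~\ref{lm:pos}, this multiplicity is even. This proves
Equation~\eqref{eq:c}.

For Equation~\eqref{eq:EulerH}, replace $e(E)$ by $\ctop(E)$ and $\Det E$ by
$(-1)^{\rk E}$ throughout. Equation~\eqref{eq:dual} remains true, and $\ell_k$
becomes $\epsilon_k$.
\end{proof}

\section{The stringy Adams operations}

\begin{thm}\label{thm:Adams}
Let $X$ be symplectic, and let $j,k$ be positive integers prime to $2|G|$.
\begin{enumerate}
\item $\Psi^k$ is a unital ring endomorphism of $(\okf,*)$.
\item $\Psi^j\Psi^k=\Psi^{jk}$.
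\item If $p\nmid2|G|$ is prime, then $\Psi^p(x)-x^{*p}\in p\,\okf$ for all $x$.
\end{enumerate}
\end{thm}

\begin{proof}
(1) The map $\Psi^k$ is additive, and it agrees with $\psi^k$ on the untwisted
sector. Put $u:=b_k\ell_k$ and $z:=ev_1^*\psi^kx\cdot ev_2^*\psi^ky$.
Lemma~\ref{lm:ARR} and the projection formula give
\[
\Psi^k(x*y)=[k]_*\mu_*\bigl(z\,e(\crr)\,\theta^k(P)\,u(m_1m_2)\bigr).
\]
To compute $\Psi^kx*\Psi^ky$, write $\mu_*=\mu_*\beta_*\beta^*$. Then
Equation~\eqref{eq:beta} and Remark~\ref{rem:conj} give
\[
\Psi^kx*\Psi^ky=[k]_*\mu_*\bigl(z\,e(\beta^*\crr)\,u(m_1)\,u(m_2)\bigr).
\]
By Proposition~\ref{prop:Euler}, it remains to show that
\begin{equation}\label{eq:b}
b_k(m_1)\,b_k(m_2)=b_k(m_1m_2)\,\theta^k(P)(\det P)^h .
\end{equation}

The formula for $b_k$ defines a multiplicative class of symplectic bundles. The
representation ring of the symplectic group is generated by exterior powers, so
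this class depends only on the underlying equivariant vector bundle. Its value
on $P\oplus P^*$ is $\theta^k(P)(\det P)^h$. Finally, the identity
$n_{m_1}+n_{m_2}=n_{m_1m_2}+\pi+\pi^*$ of actual representations gives
\begin{equation}\label{eq:N}
N_{m_1}\oplus N_{m_2}\cong N_{m_1m_2}\oplus P\oplus P^*
\end{equation}
on $X^\bm$. This proves Equation~\eqref{eq:b}.

(2) If $(L,\alpha)$ is one of the pairs in \eqref{eq:roots} for $m$, the
corresponding pair for $m^k$ is $(L,k\alpha-\fl{k\alpha})$. We have
\[
\bigl\lfloor j(k\alpha-\fl{k\alpha})\bigr\rfloor+j\fl{k\alpha}=\fl{jk\alpha},
\qquad \frac{j-1}2+j\,\frac{k-1}2=\frac{jk-1}2 .
\]
Since $j$ is odd, these identities give
\begin{equation}\label{eq:cocycle}
\epsilon_j(m^k)\,\epsilon_k(m)=\epsilon_{jk}(m)
\end{equation}
and $\ell_j(m^k)\,\psi^j\ell_k(m)=\ell_{jk}(m)$. Summing geometric series gives
$b_j(m^k)\,\psi^jb_k(m)=b_{jk}(m)$.

(3) Write $p=2h+1$. A pair $(L,\alpha)$ with $c=\fl{p\alpha}$ contributes to
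$e(D_p)$ the factor
\[
(1-L^{-1})^c(1-L)^{p-1-c}=(-L)^{-c}(1-L)^{p-1}
\equiv(-1)^cL^{h-c}(L^h+\dots+L^{-h})
\]
modulo $p$. Hence $e(D_p)\equiv b_p\ell_p$. Since
$x^{\otimes p}\equiv\psi^px$, the claim follows from
Proposition~\ref{prop:Frob}.
\end{proof}

\begin{rem}
The main example in \cite{EJK2} is the \emph{virtual} product, which is defined
for every smooth $X$ by using $n_m$ in place of $s_m$ in
Equation~\eqref{eq:w}. For this product $\beta^*\crr=\crr$,
$N_{m_1}\oplus N_{m_2}\cong N_{m_1m_2}\oplus P$, and $D_p=N^{\oplus(p-1)}$. The
proof above then shows that the operations $[k]_*(\theta^k(N)\psi^kx)$ satisfy
(1)--(3), for $j,k,p$ prime to $|G|$. Here too, $G$ need not be Abelian.
\end{rem}

\section{The canonical form and its $\lambda$-ring structure}

\begin{thm}\label{thm:lambda}
Let $X$ be symplectic.
\begin{enumerate}
\item The $\sigma_k$ define an action of $\Gamma$ on $\oa$ by graded ring
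automorphisms, and this action preserves $\ok$.
\item For every $k\ge1$, the operator $\psi^k_\str$ preserves $\ok$. If $k$ is
prime to $M$, then $\Psi^k=\sigma_k\psi_\str^k$ on $\ok$.
\item We have $\kn\otimes_\Lambda\OO=\ok\otimes_\Lambda\OO$, and $\kn$ has a
unique $\lambda$-ring structure with Adams operations $\psi^k_\str$.
\end{enumerate}
\end{thm}

\begin{proof}
Forgetting the equivariant structure gives a ring homomorphism
$\okf\otimes\Lambda\to\ok$. It is surjective, because inducing an invariant
class from the trivial group and then forgetting multiplies it by $|G|$. The
formula for $\Psi^k$ is compatible with this map. So Theorem~\ref{thm:Adams}
holds on $\ok$, for $j,k,p$ prime to $M$.

Let $y_j=c_1(L_j)$ and $\varphi(y)=\sinh(y/2)/(y/2)$. Then
\begin{align}
\td^{-1}(\cs_m)&=\prod_j\varphi(y_j)\,e^{(1/2-\alpha_j)y_j},\label{eq:td}\\
\ch(b_k\ell_k)&=\epsilon_k(m)\prod_j\frac{k\,\varphi(ky_j)}{\varphi(y_j)}\,
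e^{(h-\fl{k\alpha_j})y_j}.\notag
\end{align}
Therefore
\[
\ch(b_k\ell_k)\,\td^{-1}(\cs_{m^k})
=\epsilon_k(m)\,k^{a(m)}\prod_j\varphi(ky_j)\,e^{(1/2-\alpha_j)ky_j}.
\]
Since $\psi^k$ multiplies $\ch_d$ by $k^d$, this says that
$\Psi^k=\sigma_k\psi^k_\str$. The operator $\psi^k_\str$ is a ring automorphism
of $\oa$, so $\sigma_k$ is multiplicative. It depends only on $k$ modulo $M$,
because $M\alpha_j$ is an even integer. By Equation~\eqref{eq:cocycle}, we get
an action of $\Gamma$.

Classes of rank zero in $K(X^m)$ are nilpotent, and $\Lambda$ is closed under
binomial coefficients. So a class of rank one in $K(X^m)\otimes\Lambda$ may be
raised to any power in $\Lambda$. By Equation~\eqref{eq:td}, the operator
$\sigma_k$ acts on K-theory by multiplication by a sign and by such powers of
the line bundles $\det W_{m,\alpha}$, followed by $[k]_*$. It therefore
preserves $\ok$. This proves (1).

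For a prime $p\nmid M$, the operator $\psi^p_\str=\sigma_p^{-1}\Psi^p$
preserves $\ok$. For a prime $q\mid M$, we have
\[
\psi^q_\str(x_m)=q^{a(m)}\,\psi^q(x_m)\prod_\alpha
\bigl(q^{-\rk W_{m,\alpha}}\theta^q(W_{m,\alpha})\bigr)^\alpha ,
\]
as one checks by applying $\CCh$. The right side lies in
$K(X^m)\otimes\Lambda$. This proves (2).

The extension $\OO/\Lambda$ is Galois with group $\Gamma$, so the first claim
of (3) is Galois descent. The $\psi^k_\str$ are commuting ring endomorphisms of
$\kn$. Let $p\nmid M$ be prime, and let $x=\sum x_i\otimes c_i\in\kn$. Modulo
$p(\ok\otimes\OO)$ we have
\[
x^{*p}\equiv\sum_i\Psi^p(x_i)\otimes g_p(c_i)
=\psi^p_\str\bigl((\sigma_p\otimes g_p)x\bigr)=\psi^p_\str(x).
\]
As $\ok\otimes\OO$ is torsion free, the congruence also holds modulo $p\kn$. For
$p\mid M$ it is vacuous. By Wilkerson's theorem \cite{Wi}, commuting Frobenius
lifts at all primes on a torsion-free commutative ring are the Adams operations
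of a unique $\lambda$-ring structure.
\end{proof}

Put $\an:=(\oa\otimes_\Lambda\OO)^\Gamma$. This is a graded $\nq$-algebra, and
$\CCh$ identifies it with $\kn\otimes\nq$. For $x\in\kn$ with $\CCh_0(x)=0$,
define the \emph{stringy Chern classes} $c_j(x)\in\an$ from $\CCh(x)$ by
Newton's formulas.

\begin{crl}\label{crl:line}
For such $x$, the elements $\gamma^j(x)$ lie in $\kn$, and
$\CCh(\gamma^jx)=c_j(x)+(\text{terms of higher degree})$. Moreover, there is a
unit $L\in\kn$ with $\CCh(L)=\exp(c_1(x))$, where the exponential is taken for
the orbifold product.
\end{crl}

\begin{proof}
Take $L=\sum_{j\ge0}\gamma^j(x)$. The operation $\gamma^j$ is a rational
polynomial in the Adams operations, so both formulas are universal identities
in the components of $\CCh(x)$. They may be checked when $x=\sum(L_i-1)$ for
line bundles $L_i$, where they are clear. The first formula shows that the sum
defining $L$ is finite and that $L-1$ is nilpotent.
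\end{proof}

The canonical form is explicit. Put
\[
\delta_m:=\prod_j2i\sin\pi\alpha_j\in\OO .
\]
Then $g_k(\delta_m)=\epsilon_k(m)\delta_{m^k}$. So $\an$ consists of the
$G$-invariant sums $\sum\delta_mv_m$, with $v_m\in A(X^m)\otimes\OO$, such that
$v_{m^k}=g_k(v_m)$.

\begin{ex}\label{ex:ADE}
Let $X$ be a projective symplectic surface on which $G$ acts faithfully, and
let $x$ be a point with nontrivial stabilizer $H\subset SL_2(\nc)$. Write $1_m$
for the class of $x$ in the sector of $m$. For a nontrivial irreducible
character $\chi$ of $H$, let $E_\chi$ be the sum of the translates of
$\sum_{m\ne1}\chi(m)\delta_m1_m$ over the orbit of $x$. Then $E_\chi\in\an$.
Since $\delta_m^2=\operatorname{tr}(m)-2$, the orbifold integral of
$E_\chi*E_{\chi'}$ is
\[
\frac1{|H|}\sum_{m\in H}\chi(m)\chi'(m^{-1})(\operatorname{tr}(m)-2).
\]
By the classical McKay correspondence, this is the intersection matrix of the
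exceptional curves over $x$. So the Galois twist accounts for the cyclotomic
coefficients in the changes of variables of \cite{BG,FT}.

No discrete torsion with rational values can do this. For $H$ of order $3$, the
two twisted sectors remain isotropic after any such twist, whereas the
exceptional lattice is negative definite.
\end{ex}

\begin{ex}
Let $X=V$ be any symplectic representation of $G$. Then $1_m*1_{m'}$ equals
$1_{mm'}$ if $a(mm')=a(m)+a(m')$, and it vanishes otherwise. Let $d$ be the sum
of the $1_m$ over the symplectic reflections $m$, that is, over the elements of
age one. It is an $\OO$-linear combination of elements of $\kn$ of degree one.
By Corollary~\ref{crl:line}, $d^{*r}/r!$ is integral. So if $a(g)=r$, the number
of ways to write $g$ as a product of $r$ symplectic reflections is divisible by
$r!$ in $\nz[1/2|G|]$.
\end{ex}

\section{Steenrod operations on Chen-Ruan cohomology}

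Fix a prime $p\nmid M$, and let $H_p:=H^{\mathrm{ev}}(I;\mathbb{F}_p)^G$, with
the orbifold product. It is graded by half the degree plus the age. Let
$\mathcal{P}=\sum\mathcal{P}^r$ be the total Steenrod reduced power, and define
\[
\mathcal{P}_\str(v_m):=\mathcal{P}(v_m)\prod_j(1+y_j^{p-1}),
\qquad y_j=c_1(L_j).
\]
Let $\mathcal{P}^r_\str$ be the component that raises the degree by $r(p-1)$.

\begin{thm}\label{thm:Steenrod}
Let $X$ be symplectic. The $\sigma_k$ are ring automorphisms of $H_p$, and they
commute with $\mathcal{P}_\str$. On $H_p^\natural:=(H_p\otimes\OO)^\Gamma$, the
operations $\mathcal{P}^r_\str$ satisfy the Adem relations and the Cartan
formula. For $v\in H_p^\natural$ of degree $d$,
\[
\mathcal{P}^0_\str v=v,\qquad \mathcal{P}^d_\str v=v^{*p},\qquad
\mathcal{P}^r_\str v=0\quad(r>d).
\]
\end{thm}

\begin{proof}
The multiplicativity of $\sigma_k$ follows from Equations~\eqref{eq:beta} and
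\eqref{eq:EulerH}, as in Theorem~\ref{thm:Adams}. It commutes with
$\mathcal{P}_\str$ because $N_{m^k}=N_m$.

For a bundle $E$, let $q(E)$ be the product of $1+y^{p-1}$ over its Chern roots
$y$. The factor in the definition of $\mathcal{P}_\str$ is the unique square
root of $q(N_m)$ with constant term $1$. It equals $q(N_m^{\oplus c})$ when
$2c\equiv1$ modulo a large power of $p$. So $\mathcal{P}_\str$ is, up to a
shift, the Steenrod action on a Thom space. The Adem relations follow.

We have $\mathcal{P}\mu_*z=\mu_*(q(N_\mu)\mathcal{P}z)$ and
$\mathcal{P}\ctop(\crr)=q(\crr)\ctop(\crr)$. The Cartan formula therefore
reduces to
\[
q(N_{m_1})^{1/2}q(N_{m_2})^{1/2}=q(N_{m_1m_2})^{1/2}q(P),
\]
which follows from Equation~\eqref{eq:N}.

Let $v\in H_p$ have degree $d$. The highest component of $\mathcal{P}_\str v$
is $\mathcal{P}^d_\str v=\sum_mv_m^p\prod_jy_j^{p-1}$. Also
$\ctop(D_p)=\epsilon_p\prod_jy_j^{p-1}$. So Proposition~\ref{prop:Frob} gives
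$v^{*p}=\sigma_p\mathcal{P}^d_\str v$. On $H_p\otimes\OO$ this becomes
$v^{*p}=(\sigma_p\otimes g_p)\mathcal{P}^d_\str v$. The operator
$\sigma_p\otimes g_p$ is the identity on $H_p^\natural$.
\end{proof}

\section{The symmetric product and the Hilbert scheme}

In this section $K$ is topological K-theory. Let $S$ be a projective K3
surface, and let $n\ge2$. Put $X=S^n$, $G=S_n$, and $M=2\cdot n!$, so that
$\Lambda=\nz[1/n!]$.

The age $a(m)$ of a permutation is $n$ minus its number of cycles. The number
$\delta_m$ is $i^{a(m)}$ times the product of the cycle lengths. Hence
$\epsilon_k(m)=(-1)^{ha(m)}$ for $k=2h+1$. We also have $\cs_{m^k}=\cs_m$, and
$m^k$ is conjugate to $m$ by a permutation that acts trivially on $X^m$. It
follows that $\kn$ is the ring of invariants of
\[
\widetilde K:=\bigoplus_{m\in S_n}i^{a(m)}\,K(X^m)\otimes\Lambda .
\]
The factors $i^{a(m)}$ change the product by the sign
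$(-1)^{(a(m_1)+a(m_2)-a(m_1m_2))/2}$. Thus $\an$ is the sign-modified orbifold
cohomology ring of \cite{FG}.

For a class $F$ on $S$, let $F^{(j)}$ be its pullback along the $j$-th
projection, placed in the untwisted sector. For $F\in K(S)$, let
$F^{[n]}\in K(S^{[n]})$ be the tautological class. Put
\[
d_j:=i\sum_{a<b\le j}1_{(ab)},
\]
where $1_{(ab)}$ is the unit class of the sector of the transposition $(ab)$.
In particular $d_0=d_1=0$. We use two known results.

\begin{enumerate}
\item[(A)] There is an isomorphism of graded rings
$\Phi:\an\to H^\bullet(S^{[n]};\nq)$ such that, for all $F\in K(S)$,
\[
\Phi\Bigl(\sum_{j=1}^n\exp(d_{j-1}-d_j)*\ch(F)^{(j)}\Bigr)=\ch(F^{[n]}).
\]
This is the theorem of Lehn and Sorger \cite[Theorem 3.2 and \S4]{LS}, combined
with \cite[Theorem 3.10]{FG}. See also \cite{QW} for the formulation in terms
of the Jucys-Murphy elements $d_j-d_{j-1}$.
\item[(B)] The ring $H^\bullet(S^{[n]};\nz)$ is torsion free, and it is
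generated by the Chern classes of the $F^{[n]}$, for $F\in K(S)$ \cite{Ma}.
\end{enumerate}

\begin{thm}\label{thm:Hilb}
The map $\ch^{-1}\circ\Phi\circ\CCh$ restricts to an isomorphism of
$\lambda$-rings
\[
\kn\longrightarrow K(S^{[n]})\otimes\nz[1/n!].
\]
\end{thm}

\begin{proof}
Over $\nq$, both $\lambda$-ring structures are determined by the gradings, so
the map is an isomorphism of rational $\lambda$-rings. We use it to identify
the two sides, and we must show that the two lattices agree.

The spaces $S^{[n]}$ and $X^m$ have even, torsion-free cohomology. So their
K-groups are torsion free, and the lowest-degree terms of Chern characters are
exactly the integral cohomology classes \cite{AH}.

We first show that $F^{[n]}\in\kn$. Apply Corollary~\ref{crl:line} to the
action of the subgroup $S_j$ on $S^n$, with the same $M$, and to the class
$x=i\sum_{a<b\le j}\co_{X^{(ab)}}$. The canonical form for $S_j$ is a subring
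of $\widetilde K$. We obtain a unit $\mathscr{L}_j\in\widetilde K$ with
$\CCh(\mathscr{L}_j)=\exp(d_j)$.

The class $d_j$ is $S_j$-invariant. By braided commutativity, it commutes with
$d_{j-1}$. By (A), the element
\[
\sum_{j=1}^n\mathscr{L}_{j-1}*\mathscr{L}_j^{-1}*F^{(j)}\in\widetilde K
\]
has stringy Chern character $\Phi^{-1}\ch(F^{[n]})$. It is therefore
$S_n$-invariant, and $F^{[n]}\in\kn$.

By Theorem~\ref{thm:lambda}, the classes $\gamma^r(F^{[n]}-n\rk F)$ also lie in
$\kn$. The Chern character of such a class is $c_r(F^{[n]})$ plus terms of
higher degree. By (B), these classes generate the ring $K(S^{[n]})$. Hence
\begin{equation}\label{eq:incl}
K(S^{[n]})\otimes\Lambda\subseteq\kn .
\end{equation}

Filter both sides by the lowest degree of the Chern character. Let $H_\Lambda$
be the ring of invariants of $\bigoplus_mi^{a(m)}H^\bullet(X^m;\Lambda)$. The
associated graded groups satisfy
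\[
H^\bullet(S^{[n]};\Lambda)\subseteq\operatorname{gr}\kn\subseteq H_\Lambda .
\]
The top-degree part of $H_\Lambda$ is generated by the class of a point of
$S^n$. This class is $\frac1{n!}(\sum_j\mathrm{pt}^{(j)})^n$. By (A),
$\sum_j\mathrm{pt}^{(j)}$ is the class of the locus of subschemes containing a
given point of $S$. The $n$-th power of that class has integral $1$. Hence the
Poincar\'e pairing of $S^{[n]}$ takes values in $\Lambda$ on $H_\Lambda$.

This pairing is unimodular on $H^\bullet(S^{[n]};\Lambda)$, so the three graded
lattices coincide. The filtration is finite, so the inclusion \eqref{eq:incl}
is an equality.
\end{proof}

\begin{rem}
After tensoring with $\nq$, Theorem~\ref{thm:Hilb} recovers the ring
isomorphism of \cite[\S10.3]{JKK} for K3 surfaces. The new content is the
equality of lattices. The $\lambda$-ring structure is used twice in proving it:
once to construct the units $\mathscr{L}_j$, and once to form the
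$\gamma$-classes.
\end{rem}

\end{document}
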